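# Higgs boson decay into a Z boson and a photon: analytic bounds in RNS and the MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the one-loop width of $h\to Z\gamma$ in the Minimal Supersymmetric Standard Model (MSSM), keeping the full dependence on $M_h$, $M_Z$ and the mixing angles. The chargino amplitude reduces to a closed expression in the two chargino masses, the Higgs mixing angles and one phase. In the decoupling limit we find its exact minimum at fixed lightest chargino mass, and reduce its maximum at each $\tan\beta$ to a one-parameter family. We also bound the sfermion amplitude for arbitrary left-right mixing. For Radiative Natural Supersymmetry (RNS) spectra with sfermions above 1.2 TeV and the heavier chargino above 750 GeV, the width at the measured Higgs mass lies within 3.4% of the Standard Model value. In the region where a width of 7.5 keV was recently reported, it lies within 1.4%. The reported 20% enhancement is reproduced by evaluating the phase space at the computed Higgs mass instead of the measured one.

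## 1 Introduction

With the Higgs boson mass measured, the Standard Model (SM) predicts all of its decay rates. Those that start at one loop are a natural place to look for new charged particles, and $h\to Z\gamma$ is still poorly measured. Evidence for it appeared in 2023 [1], and the current signal strengths are $1.3^{+0.6}_{-0.5}$ from ATLAS [2] and $1.10^{+0.52}_{-0.61}$ from CMS [3]. To interpret future data one needs to know how far a given model can move this rate.

The SM width is known with two-loop electroweak corrections [4,5]. One-loop MSSM expressions were given in [6], and loops of general mixed fermions were treated in [7,8]. The size of the supersymmetric effect has mostly been studied numerically. Scans found enhancements of up to 20% from light staus [9], and larger widths have been quoted for some benchmark scenarios [10], although a doubling of the rate is not possible [11]. Chargino effects were evaluated along the line $M_2=\mu$ in [12]. In RNS [13], the other Higgs couplings were found to be close to their SM values [14]. In contrast, Refs. [15–17] report that $\Gamma_{Z\gamma}$ reaches 7.5 keV in RNS, about 20% above the SM value of $6.19\pm0.15$ keV.

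In this article we replace scans by inequalities that hold at every point of a parameter region. We first eliminate the off-diagonal chargino couplings with a sum rule. We then solve the extremal problem for the chargino amplitude, with arbitrary complex $M_2$ and $\mu$, and bound the sfermion loops. To our knowledge these results are new. Applied to RNS, they give a two-sided prediction for $\Gamma_{Z\gamma}$ that excludes 7.5 keV.

## 2 Parameter Space in RNS

The analysis of [16,17] takes $m_0=2$–$8$ TeV, $m_{1/2}=0.5$–$2.5$ TeV, $|A_0/m_0|=1.75$, $\tan\beta=8$–$55$, $m_A=0.6$–$1.5$ TeV and $\mu\le350$ GeV. The amplitudes depend only on the weak-scale spectrum, so we state our assumptions there. Table 1 defines three regions.

| Region | $\tan\beta$ | $m_{\tilde\chi_1^\pm}$ [GeV] | $m_{\tilde\chi_2^\pm}$ [GeV] | charged sfermions [TeV] |
|---|---|---|---|---|
| I | $\ge8$ | $\ge103.5$ | $\ge400$ | $\ge1.2$ |
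| II | $\ge8$ | $\ge103.5$ | $\ge750$ | $\ge1.2$ |
| III | $\ge30$ | $\ge103.5$ | $\ge1200$ | $\ge1.5$ |

*Table 1: Weak-scale regions used for the RNS predictions.*

Let $\alpha$ be the CP-even Higgs mixing angle and $\kappa_f$ the $hf\bar f$ coupling in SM units. Write the left-right entry of a sfermion mass matrix as $m_fX_f$, and its derivative $v\,\partial/\partial h$ as $m_fX_f'$. In the decoupling limit $X_f'=X_f$. Define
$$x_f=\frac{|X_fX_f'|}{m_{\tilde f_1}^2+m_{\tilde f_2}^2}.$$
In all three regions we assume real parameters, no sfermion flavor mixing, and
$$|\mu|\le|M_2|,\qquad m_{H^\pm}\ge600\text{ GeV},\qquad|\cos(\beta-\alpha)|\tan\beta\le0.2,\qquad x_t\le3. \tag{1}$$
We also require $m_f^2(|\kappa_f|+x_f)\le(100\text{ GeV})^2$ for the bottom quark and the tau lepton, and $\le(10\text{ GeV})^2$ for lighter fermions.

These conditions are mild. At large $\tan\beta$ one has $|\cos(\beta-\alpha)|\tan\beta\simeq(M_h^2+M_Z^2)/m_A^2\lesssim0.07$. The limit on $x_t$ is essentially the usual condition against charge and color breaking [18]. The sbottom and stau condition allows $|X_f|$ above 30 TeV.

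In the spectra of [16], $m_{\tilde\chi_2^\pm}\simeq0.83\,m_{1/2}$ and $m_{\tilde g}\simeq2.7\,m_{\tilde\chi_2^\pm}$. Region I therefore extends down to $m_{1/2}\simeq0.5$ TeV, and Region II corresponds to a gluino above about 2 TeV. The three benchmarks of [16] have $x_t\simeq1.3$–$1.8$ and lie in Region III.

## 3 Decay Amplitudes

In terms of the CP-even and CP-odd form factors,
$$\Gamma_{Z\gamma}=\frac{\alpha_{\rm em}G_F^2M_W^2}{64\pi^4}\,M_h^3\Big(1-\frac{M_Z^2}{M_h^2}\Big)^3\big(|\mathcal A|^2+|\tilde{\mathcal A}|^2\big). \tag{2}$$
Let $D=M_h^2-M_Z^2$, and let $\int$ denote integration over $z,t\in[0,1]$. We define
$$\rho=z(1-z)(M_Z^2+tD),\qquad\Delta_{ij}=zm_i^2+(1-z)m_j^2-\rho,\qquad w=1-2(1-z)t,$$
$$\Phi_{ij}=\int\frac{z\,w}{\Delta_{ij}},\qquad\Psi_{ij}=\int\frac{t\,z(1-z)}{\Delta_{ij}}. \tag{3}$$
For equal masses these give the standard functions of [19], $I_1=2m^2\Psi$ and $I_2-I_1=m^2\Phi$. The SM amplitudes are [19]
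$$\mathcal A_W=c_W\Big\{4(3-t_W^2)I_2+\Big[\Big(1+\frac{M_h^2}{2M_W^2}\Big)t_W^2-5-\frac{M_h^2}{2M_W^2}\Big]I_1\Big\},\qquad\mathcal A_f=-\frac{4N_cQ}{c_W}\,\bar G\,(I_2-I_1), \tag{4}$$
where $t_W=s_W/c_W$ and $\bar G=T_3/2-Qs_W^2$.

**Mixed fermions and scalars.** Consider Dirac fermions of charge $Q$ with $\mathcal L\supset-\bar\psi_R(\mathcal M+Yh/v)\psi_L+\text{h.c.}$ Their $Z$ coupling matrices are $G^{L,R}$, in units of $g/c_W$. In the mass basis, one orientation of the triangle has numerator
$$\mathrm{Tr}\big[(Y_{ji}P_L+Y^*_{ij}P_R)(\not\!\ell_1+m_i)\gamma^\mu(G^L_{ij}P_L+G^R_{ij}P_R)(\not\!\ell_2+m_j)\gamma^\nu(\not\!\ell_3+m_j)\big].$$
Here $\ell_2=\ell_1+q$ and $\ell_3=\ell_2+k$, with $q$ the $Z$ momentum and $k$ the photon momentum.

Assign the Feynman parameters $z$, $1-z-y$ and $y=(1-z)t$ to the three lines. The denominator becomes $\Delta_{ij}$, and the external parts of $\ell_1,\ell_2,\ell_3$ become $-(1-z)q-yk$, $zq-yk$ and $zq+(1-y)k$. By electromagnetic gauge invariance, $\mathcal A$ is fixed by the coefficient of $k^\mu q^\nu$. Averaged over the two orientations, this coefficient is
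$$2\,\mathrm{Re}\,U_{ij}\;z(1-2y)+2\,\mathrm{Re}\,U_{ji}\;(1-z-2yz),\qquad U_{ij}=m_i\big(G^R_{ij}Y_{ji}+Y_{ij}G^L_{ji}\big).$$
The measure is $(1-z)\,dz\,dt$. In the second term we exchange $i\leftrightarrow j$ and $z\leftrightarrow1-z$, which leaves the denominator unchanged. The two weights then add up to $z(1-z)w+z^2w=zw$.

For scalars with $\Lambda=v\,\partial\mathcal M^2/\partial h$, the corresponding coefficient is $4yz\,\Lambda_{ji}G_{ij}$, once the sign of the fermion loop is taken into account. Fixing the normalization with Eq. (4), we obtain
$$\mathcal A_{\rm fermions}=-\frac{2N_cQ}{c_W}\sum_{ij}\mathrm{Re}\,U_{ij}\,\Phi_{ij},\qquad\mathcal A_{\rm scalars}=-\frac{2N_cQ}{c_W}\sum_{ij}\Lambda_{ji}G_{ij}\,\Psi_{ij}. \tag{5}$$
The $\gamma_5$ traces give the weights $z$ and $1-z$ in place of $z(1-2y)$ and $1-z-2yz$. Up to a sign convention, $\tilde{\mathcal A}$ therefore follows from $\mathrm{Re}\to\mathrm{Im}$ and $w\to1$.

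Equation (5) is a compact form of known results [6–8]. As in [8], it includes the product of off-diagonal axial and pseudoscalar couplings.

**Charginos.** In the wino-higgsino basis,
$$\mathcal M=\begin{pmatrix}M_2&\sqrt2M_W\sin\beta\\\sqrt2M_W\cos\beta&\mu\end{pmatrix},\qquad Y=\sqrt2M_W\begin{pmatrix}0&\cos\alpha\\-\sin\alpha&0\end{pmatrix},\qquad G^{L,R}=c_0+\frac{\sigma_3}4,$$
with $c_0=\frac34-s_W^2>\frac12$. Let $a=m_1^2\le b=m_2^2$ be the squared masses, and write $\det\mathcal M=m_1m_2e^{i\phi}$.

The matrix $Y$ anticommutes with $\sigma_3$, so $G^RY+YG^L=2c_0Y$ in every basis. This gives the sum rule
$$U_{i1}+U_{i2}=2c_0\,m_iY_{ii}. \tag{6}$$
Evaluating $\mathrm{Tr}\,\sigma_3(\mathcal M^\dagger\mathcal M+\mathcal M\mathcal M^\dagger)$ in the two bases gives
$$U_{11}=m_1Y_{11}\Big(2c_0+\frac\xi2\Big),\qquad U_{22}=m_2Y_{22}\Big(2c_0-\frac\xi2\Big),\qquad\xi=\frac{|\mu|^2-|M_2|^2}{b-a}\in[-1,1].$$
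Together with Eq. (6), this fixes the off-diagonal terms, and $\sum_jU_{ij}\Phi_{ij}=2m_iY_{ii}K_i$ with
$$K_i=c_0\Phi_{ii}+\frac\xi4L_i,\qquad L_1=\Phi_{11}-\Phi_{12},\qquad L_2=\Phi_{21}-\Phi_{22}.$$
The two diagonal couplings follow from two invariants, the second of which is familiar from the diphoton low-energy theorem [20]:
$$\sum_im_iY_{ii}=\mathrm{Tr}\,\mathcal M^\dagger Y=2M_W^2\sin(\beta-\alpha),\qquad\sum_i\frac{Y_{ii}}{m_i}=\mathrm{Tr}\,\mathcal M^{-1}Y=-\frac{2M_W^2\cos(\alpha+\beta)}{m_1m_2}\,e^{-i\phi}.$$
Solving these equations gives the complete one-loop chargino amplitude,
$$\mathcal A_\chi=\frac{8M_W^2}{c_W}\big[\sin(\beta-\alpha)\,\mathcal F_0+\cos(\alpha+\beta)\cos\phi\;\mathcal F_1\big], \tag{7}$$
$$\mathcal F_0=\frac{aK_1-bK_2}{b-a},\qquad\mathcal F_1=m_1m_2\,\frac{K_1-K_2}{b-a}.$$
No expansion in masses or mixings has been made. The CP-odd form factor is proportional to $\sin\phi$, so it vanishes for real parameters.

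## 4 Bounds on the Amplitudes

We use the notation
$$r_i=\Big(1-\frac{M_h^2}{4m_i^2}\Big)^{-1},\qquad\varphi_i=\varphi(m_i)=3m_i^2\Phi_{ii},\qquad L=\Phi_{11}-\Phi_{22}.$$
Since $\rho\le M_h^2/4$, we have $\Delta_{ii}\ge m_i^2/r_i$.

**Lemma.** *For $M_Z\le m_1\le m_2$:*

*(a) $\Phi_{ij}$ is positive and decreases with each mass. Hence $0\le L_{1,2}\le L\le\Phi_{11}$.*

*(b) $bL_2\le aL_1$, with strict inequality if $b>a$.*

*(c) $\varphi(m)$ decreases to 1 as $m\to\infty$, and*
$$\frac L{b-a}\le\frac{r_2\varphi_1}{3ab},\qquad0\le\frac{a\Phi_{11}-b\Phi_{22}}{b-a}\le\frac{r_2(\varphi_1-1)}{3b}.$$

*Proof.* (a) Write $w=2zt+(1-2t)$ and integrate the second term by parts in $t$:
$$\Phi_{ij}=\int z^2t\Big(\frac2{\Delta_{ij}}-\frac\eta{\Delta_{ij}^2}\Big),\qquad\eta=(1-z)(1-t)D.$$
The integrand is positive and decreasing in $\Delta_{ij}$ whenever $\Delta_{ij}>\eta$. The sum $\rho+\eta$ is linear in $t$. It is at most $M_h^4/4M_Z^2$ at $t=0$ and at most $M_h^2/4$ at $t=1$. Both values are below $M_Z^2$ because $M_h^2<2M_Z^2$, so $\Delta_{ij}>\eta$.

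(b) Put $\bar w=1-2zt$. Combining denominators and symmetrizing under $z\leftrightarrow1-z$ gives
$$aL_1-bL_2=\frac{b-a}2\int z(1-z)\Big[\frac a{\Delta_{11}}Z_+-\frac b{\Delta_{22}}Z_-\Big],$$
where $Z_+=w/\Delta_{12}+\bar w/\Delta_{21}$ and $Z_-=\bar w/\Delta_{12}+w/\Delta_{21}$. These satisfy
$$Z_++Z_-=2(1-t)\Big(\frac1{\Delta_{12}}+\frac1{\Delta_{21}}\Big)\ge0,\qquad Z_+-Z_-=\frac{2t(2z-1)^2(b-a)}{\Delta_{12}\Delta_{21}}\ge0.$$
Thus $Z_+\ge|Z_-|$, strictly almost everywhere if $b>a$. Since $a/\Delta_{11}\ge b/\Delta_{22}>0$, the claim follows.

(c) The same symmetrization gives $\Phi_{ii}=\int\omega/\Delta_{ii}$, with $\omega=\frac12[1-4z(1-z)t]\ge0$ and $\int\omega=\frac13$. Hence $\varphi_i-1=3\int\omega\rho/\Delta_{ii}$, which decreases to zero. The two quotients in (c) equal $\int\omega/(\Delta_{11}\Delta_{22})$ and $\int\omega\rho/(\Delta_{11}\Delta_{22})$. Now use $\Delta_{22}\ge b/r_2$. ∎

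The lemma gives $0\le L_1-L_2\le L$ and $0\le aL_1-bL_2\le aL$. Hence $K_1\ge K_2$, and both $\mathcal F_0$ and $\mathcal F_1$ increase with $\xi$. With $\xi_\pm=\max(\pm\xi,0)$,
$$0\le\mathcal F_1\le\frac{r_2\varphi_1}{3m_1m_2}\Big(c_0+\frac{\xi_+}4\Big),\qquad-\frac{r_2\varphi_1\xi_-}{12\,b}\le\mathcal F_0\le\frac{r_2}{3b}\Big[c_0(\varphi_1-1)+\frac{\xi_+\varphi_1}4\Big]. \tag{8}$$

We now take the decoupling limit $\alpha=\beta-\pi/2$, in which
$$\mathcal A_\chi=\frac{8M_W^2}{c_W}\,\mathcal F,\qquad\mathcal F(m_2,s,\xi)=\mathcal F_0+s\mathcal F_1,\qquad s=s_0\cos\phi,\qquad s_0=\sin2\beta.$$
Define
$$\delta=m_2-m_1,\qquad\Sigma=m_2+m_1,\qquad d_\pm^2=2M_W^2(1\pm s),\qquad\Xi(m_2,s)=\Big(1-\frac{d_+^2}{\delta^2}\Big)\Big(1-\frac{d_-^2}{\Sigma^2}\Big).$$
The relations $|M_2|^2+|\mu|^2=a+b-2M_W^2$ and $|M_2\mu|=|m_1m_2e^{i\phi}+M_W^2s_0|$ imply
$$\xi^2=\Xi(m_2,s)-\frac{4M_W^4(s_0^2-s^2)}{(b-a)^2}. \tag{9}$$

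**Theorem.** *Take the decoupling limit, fix $m_1\ge M_Z$, and let $M_2$ and $\mu$ be arbitrary complex numbers with this lightest chargino mass.*

*(i) For every $\tan\beta$,*
$$\mathcal A_\chi\ge-\frac{8c_0M_W^2}{3c_W}\,\frac{\varphi_1}{m_1^2}, \tag{10}$$
*with equality at $\tan\beta=1$, $M_2=-\mu$.*

*(ii) At fixed $\tan\beta$, with $d=M_W\sqrt{2(1+s_0)}$,*
$$\max_{M_2,\mu}\mathcal A_\chi=\frac{8M_W^2}{c_W}\max_{m_2\ge m_1+d}\mathcal F\big(m_2,s_0,\sqrt{\Xi(m_2,s_0)}\big). \tag{11}$$
*This maximum is attained for real $0<M_2<\mu$ and is nondecreasing in $\sin2\beta$.*

*(iii) Let $\bar m=m_1+d$, and let $\bar r$ be $r_2$ at $m_2=\bar m$. Then*
$$\mathcal A_\chi\le\frac{4M_W^2\bar r}{3c_W\bar m}\Big(p_0+\sqrt{p_0^2+2p_1^2\bar m/d}\Big), \tag{12}$$
$$p_0=c_0\Big(\frac{s_0\varphi_1}{m_1}+\frac{\varphi_1-1}{\bar m}\Big),\qquad p_1=\frac{\varphi_1}4\Big(\frac{s_0}{m_1}+\frac1{\bar m}\Big).$$

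*Proof.* (i) Let $\mathcal F_-=\mathcal F_1-\mathcal F_0=(m_1K_1+m_2K_2)/\Sigma$. Since $\mathcal F_1\ge0$, we have $\mathcal F\ge-\mathcal F_-$. The lemma and $c_0>\frac12$ give
$$\Sigma\mathcal F_-\le c_0(m_1\Phi_{11}+m_2\Phi_{22})+\tfrac12m_2L\le c_0\Sigma\,\Phi_{11},$$
which is Eq. (10). At $\tan\beta=1$ and real $M_2=-\mu$, one has $m_1=m_2$ and $s=-1$. Equations (5) and (6) then give $\mathcal F=-c_0\Phi_{11}$.

For later use, $m_2L_2\le m_1L_1\le m_1\Phi_{11}$ also gives $\Sigma\mathcal F_-\ge(c_0-\frac12)m_1\Phi_{11}>0$.

(ii) Call $(m_2,s,\xi)$ admissible if $-1\le s\le s_0$ and $\xi^2\le\Xi(m_2,s)$. By Eq. (9), every physical point is admissible. Since $d_-\le2M_W<\Sigma$, admissibility implies $\delta\ge d_+$ and $|\xi|<1$. We may assume $\delta>0$, because $\delta=0$ requires $s=-1$, where $\mathcal F<0$. We move any admissible point to the family in Eq. (11) without decreasing $\mathcal F$.

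*Step 1: reduction to $\xi\ge0$.* Suppose $\xi<0$. If $s\ge0$, then $\mathcal F$ increases with $\xi$, and we replace $\xi$ by $-\xi$. If $s<0$, then
$$\mathcal F=(1+s)\mathcal F_0+s\mathcal F_-\le\min\Big(1,\frac{\delta^2}{2M_W^2}\Big)\,\mathcal F_0\big|_{\xi=0},\qquad\mathcal F_0\big|_{\xi=0}=\frac{c_0(\varphi_1-\varphi_2)}{3\delta\Sigma}.$$
The product $\delta^2\mathcal F_0|_{\xi=0}$ increases with $m_2$. Thus $\mathcal F$ is at most its value at the admissible point with $s=\xi=0$ and mass splitting $\max(\delta,\sqrt2M_W)$.

*Step 2: $\xi\ge0$.* If $\xi^2\le\Xi(m_2,s_0)$, raise $s$ to $s_0$ and then raise $\xi$ to $\sqrt{\Xi(m_2,s_0)}$. Neither move decreases $\mathcal F$.

Otherwise, choose $m_2'>m_2$ with $\Xi(m_2',s_0)=\xi^2$. This is possible because $\Xi\to1$ as $m_2\to\infty$. Primes will refer to the point $(m_2',s_0,\xi)$. Write
$$\mathcal F=NK_1-(1+N)K_2,\qquad N=\frac{a+sm_1m_2}{b-a}=\frac{m_1}{4M_W^2}\Big(\frac{d_+^2}\delta-\frac{d_-^2}\Sigma\Big).$$
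We have $d_-'\le d_-$ and $\Sigma'>\Sigma$, so the second factor of $\Xi$ has not decreased. Since $\Xi'=\xi^2\le\Xi$, the first factor has not increased, which means $d_+'/\delta'\ge d_+/\delta$. Together with $d_+'\ge d_+$, this gives $N'\ge N$. Also $N'>0$, because $s_0\ge0$.

For $\xi\ge0$, part (a) of the lemma gives $K_1'\ge K_1$ and $K_2'\le K_2$. Using $K_1\ge K_2$,
$$\mathcal F\le N'K_1-(1+N')K_2\le\mathcal F'.$$

The family in Eq. (11) is physical. It is realized by $\mu-M_2=\sqrt{\delta^2-d_+^2}$ and $\mu+M_2=\sqrt{\Sigma^2-d_-^2}$. On it $\mathcal F$ is positive and tends to zero by Eq. (8), so the maximum is attained.

Near the endpoint $M_2=\mu$, the variable $\xi$ grows like $\sqrt{\delta-d}$, and $\partial\mathcal F/\partial\xi>0$ by part (b). The maximum therefore has $M_2<\mu$. Finally, the admissible set grows with $s_0$, which proves the monotonicity.

(iii) On the family, $\xi^2\le1-d^2/\delta^2$, so $m_2\ge\bar m+d\xi^2/2$. Equation (8) then gives
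$$\mathcal F\le\frac{\bar r}3\,\frac{p_0+p_1\xi}{\bar m+d\xi^2/2}.$$
Maximizing over $\xi$ yields Eq. (12). ∎

In particular, the line $M_2=\mu$ used in [12] does not give the exact maximum in the $Z\gamma$ channel.

**Sfermion bound.** *For real parameters, arbitrary left-right mixing and $m_{\tilde f_1}>M_h/2$, each sfermion pair satisfies*
$$|\mathcal A_{\tilde f}|\le\frac{N_c|Q|\,r_1^3}{6c_Wm_{\tilde f_1}^2}\Big[2\big(|\bar G|+\tfrac14\big)m_f^2\big(|\kappa_f|+x_f\big)+\big(\tfrac32|\bar G|+\tfrac18\big)M_Z^2\Big]. \tag{13}$$

*Proof.* Now let $a\le b$ be the squared sfermion masses. In the left-right basis, $G=\bar G+T_3\sigma_3/2$ and $\Lambda=\Lambda_0+\Lambda_3\sigma_3+\Lambda_1\sigma_1$, with
$$\Lambda_0=2\kappa_fm_f^2-T_3M_Z^2\sin(\alpha+\beta),\qquad\Lambda_3=-2\bar GM_Z^2\sin(\alpha+\beta),\qquad\Lambda_1=m_fX_f'.$$
Let $C$ and $S$ be the cosine and sine of twice the mixing angle, so that $S=-2m_fX_f/(b-a)$. Put $\Psi_\pm=\Psi_{11}\pm\Psi_{22}$ and $\Psi_c=\Psi_+-2\Psi_{12}$. The sum in Eq. (5) equals
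$$\Lambda_0\Big[\bar G\Psi_++\frac{T_3}2C\Psi_-\Big]+\Lambda_3\Big[\bar GC\Psi_-+\frac{T_3}2(\Psi_+-S^2\Psi_c)\Big]+\Lambda_1S\Big[\bar G\Psi_-+\frac{T_3}2C\Psi_c\Big].$$
The denominators $\Delta_{12}$ and $\Delta_{21}$ lie between $\Delta_{11}$ and $\Delta_{22}$ and have the same sum. Convexity of $1/\Delta$ then gives
$$0\le\frac1{\Delta_{11}}+\frac1{\Delta_{22}}-\frac1{\Delta_{12}}-\frac1{\Delta_{21}}\le\frac{(b-a)^2}{\Delta_{11}\Delta_{22}(\Delta_{11}+\Delta_{22})}.$$
Therefore
$$0\le\Psi_c\le r_1\frac{b-a}{b+a}\Psi_-,\qquad\Psi_-\le\frac{r_1^2(b-a)}{12ab},\qquad\Psi_{11}\le\frac{r_1}{12a}.$$
All charged sfermions have $|\bar G|\le\frac14$. The first two brackets are thus bounded in modulus by $(|\bar G|+\frac14)\Psi_{11}$ and $\frac12\Psi_{11}$. The last term is bounded by
$$\frac{r_1^3m_f^2|X_fX_f'|}{6ab}\Big(|\bar G|+\frac14\,\frac{b-a}{b+a}\Big)\le\frac{r_1^3m_f^2x_f}{6a}\Big(|\bar G|+\frac14\Big).$$
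Adding the three bounds gives Eq. (13). ∎

## 5 Numerical Analysis

All numbers below come from direct substitution in the formulas above. No scan or spectrum generator is involved. We take $M_h=125.09$, $M_Z=91.19$, $M_W=80.38$, $m_t=172.5$ and $m_b=4.8$ GeV, with $c_W=M_W/M_Z$. Then
$$\mathcal A_W=5.828,\qquad\mathcal A_t=-0.325,\qquad|\mathcal A_b|+|\mathcal A_\tau|<0.011,\qquad|\mathcal A_{\rm SM}|=5.51.$$
We also have $c_0=0.527$ and $\varphi(103.5\text{ GeV})=1.197$. We write $R$ for the ratio of the one-loop MSSM and SM widths at the same Higgs mass.

As a check of the sign and normalization, Eq. (7) gives $R=1.73$ for $m_1=64$ GeV, $\tan\beta=1$ and $M_2=\mu$. Ref. [12] reports an enhancement of 75% at this point.

We first consider the chargino loop alone, in the decoupling limit of the general MSSM. The bounds (10) and (12) tighten as $m_1$ grows, so for all $m_1\ge103.5$ GeV,
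$$\begin{aligned}-1.16\le\mathcal A_\chi\le0.64,&\qquad0.62\le R\le1.25&&\text{for any }\tan\beta,\\ \mathcal A_\chi\le0.29,&\qquad R\le1.11&&\text{for }\tan\beta\ge8.\end{aligned} \tag{14}$$
The amplitude bounds and the lower limit on $R$ hold for arbitrary phases. The upper limits on $R$ are for real parameters.

The lower limit is reached, up to rounding. The point $M_2=\mu$, $\tan\beta=1$, $m_1=103.5$ GeV has $\mathcal A_\chi=0.49$, so the exact maximum (11) lies between 0.49 and 0.64. For $\tan\beta\ge8$, no real choice of $M_2$ and $\mu$ produces a 20% enhancement, even without gaugino mass unification.

We turn to the RNS regions, where four contributions must be added.

1. *Charginos.* Here $\xi\le0$ and $|\cos(\alpha+\beta)|\le\sin2\beta+0.2\cot\beta$. Since $c_0(\varphi_1-1)<\varphi_1/4$, Eqs. (7) and (8) give
$$|\mathcal A_\chi|\le\frac{8M_W^2r_2\varphi_1}{3c_W}\Big[\frac{c_0|\cos(\alpha+\beta)|}{m_1m_2}+\frac1{4m_2^2}\Big].$$
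This decreases with both masses.

2. *Sfermions.* We sum $N_c|Q|$ times the bracket in Eq. (13) over the nine pairs. In units of $10^5\text{ GeV}^2$, the top mass term contributes at most 1.68, the other fermion mass terms 0.15, and the $M_Z^2$ terms 0.28.

3. *Charged Higgs boson.* We use Eq. (5) with $G=\frac12-s_W^2$ and $|\Lambda|\le2M_W^2+M_Z^2$.

4. *Modified SM loops.* The $W$ loop is multiplied by $\sin(\beta-\alpha)$. Up-type loops are multiplied by $\sin(\beta-\alpha)+\cot\beta\cos(\beta-\alpha)$, and down-type loops by $\sin(\beta-\alpha)-\tan\beta\cos(\beta-\alpha)$. Equation (1) bounds all three shifts.

Table 2 collects the results, with every entry rounded in the conservative direction.

| Contribution | Region I | Region II | Region III |
|---|---|---|---|
| charginos | 0.121 | 0.054 | 0.012 |
| sfermions | 0.028 | 0.028 | 0.018 |
| $H^\pm$ | 0.004 | 0.004 | 0.004 |
| modified SM loops | 0.006 | 0.006 | 0.003 |
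| **total** | 0.159 | 0.092 | 0.037 |
| $R$ | 0.943–1.059 | 0.966–1.034 | 0.986–1.014 |
| $R\times6.19$ keV | 5.83–6.56 | 5.97–6.41 | 6.10–6.28 |

*Table 2: Upper bounds on the contributions to $|\mathcal A-\mathcal A_{\rm SM}|$, and the resulting ranges for the width. The last row uses the central SM value of [15] and omits its uncertainty.*

A width of 7.5 keV requires an amplitude shift of about 0.55. This is fifteen times the bound in Region III, so it cannot come from the superpartner loops of these spectra.

The kinematic factor $(M_h^2-M_Z^2)^3/M_h^3$ in Eq. (2) accounts for it instead. The $m_0=8$ TeV benchmark of [16] has a computed mass $M_h=127.72$ GeV. Between 125.09 and 127.72 GeV this factor grows by 21.9%, which turns 6.19 keV into 7.5 keV with no new particle in the loop. The strong mass dependence of the SM width was noted in [15], and Ref. [16] traces the variation of its diphoton width to the same cause. However, the window $125\pm3$ GeV is an uncertainty of the mass calculation. The decaying particle has the measured mass, which must be used in both the RNS and the SM width.

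Our bounds concern the partial width at one loop. They do not include two-loop supersymmetric corrections, or the changes in production rate and total width that enter a signal strength. Spectra with lighter sfermions, such as the light staus of [9], fall outside Table 2, although Eq. (13) still applies to them.

In summary, RNS spectra with TeV-scale sfermions and a gluino above about 2 TeV predict $\Gamma_{Z\gamma}$ within 3.4% of the SM at one loop. A $3\sigma$ separation would need a precision of about 1% or better, rather than 10%. A confirmed 20% excess in this partial width would exclude all three regions considered here.
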